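\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\ta}{\mathfrak a}
\newcommand{\tb}{\mathfrak b}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title[Multigraded and equivariant decompositions]{Boij--S\"oderberg decompositions of multigraded and equivariant artinian modules}
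\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02; Secondary: 05E05, 20C08.}

\begin{abstract}
We prove a Boij--S\"oderberg theorem for multigraded Betti diagrams. Over any field, the diagram of a $\ZZ^n$-graded artinian module, multiplied by a suitable Laurent polynomial with non-negative coefficients, is a sum of twists of the pure diagrams of Eisenbud, Fl{\o}ystad and Weyman. Explicit inequalities characterise the Betti diagrams up to such multiples. As a consequence we prove the equivariant Boij--S\"oderberg conjecture of Sam and Weyman for Betti tables. We also construct $\ZZ^n$-graded pure resolutions in every characteristic, which answers a question of Fl{\o}ystad.
\end{abstract}
\maketitle

\section*{Introduction}

The Betti diagram of a graded artinian module over $S=\kk[x_1,\ldots,x_n]$ is a positive rational combination of diagrams of pure resolutions. This was conjectured by M.~Boij and J.~S\"oderberg \cite{BS} and proved by D.~Eisenbud and F.-O.~Schreyer \cite{ES}. In characteristic $0$, Eisenbud, G.~Fl{\o}ystad and J.~Weyman \cite{EFW} gave a $GL(n)$-equivariant pure resolution for each degree sequence $\bd: d_0<\cdots<d_n$. Recording characters instead of dimensions, it has a diagram $\pi(\bd)$ whose entries are Schur polynomials.

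It was asked from the start whether the decomposition theorem also holds for characters. For $GL(n)$ this is Problem 6.5 of \cite{EFW}. It is also the weak, or numerical, version of the equivariant Boij--S\"oderberg conjecture of S.~Sam and Weyman \cite{SW}, who gave examples and partial results.

For the diagonal torus, that is, for $\ZZ^n$-graded modules, Fl{\o}ystad \cite{Fl} determined the linear span of the diagrams which are pure in the total degree. He did this in characteristic $0$, and asked what happens in characteristic $p$. Boij and Fl{\o}ystad \cite{BF} found the positive cone of these pure diagrams for $n=2$.

Here we prove the decomposition theorem for all artinian multigraded modules, pure or not, in any number of variables and over any field. A small case shows what form it takes.

\begin{example}
The bigraded module $\kk[x_1,x_2]/(x_1,x_2^2)$ has the diagram
\[ \beta=\begin{pmatrix}1&t_1&-\\-&t_2^2&t_1t_2^2\end{pmatrix}. \]
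With $h=t_1^2+t_1t_2+t_2^2$ we find
\[ h\cdot\beta=t_1\begin{pmatrix}t_1+t_2&h&-\\-&-&t_1^2t_2^2\end{pmatrix}
+t_2^2\begin{pmatrix}1&-&-\\-&h&t_1t_2(t_1+t_2)\end{pmatrix}. \]
The diagrams on the right are $\pi(0,1,3)$ and $\pi(0,2,3)$. So a sum of three twists of the module has the same bigraded Betti numbers as a sum of two pure modules. Setting $t_1=t_2=1$ gives the usual decomposition of $3\beta$.
\end{example}

In the singly graded theory one clears denominators by tensoring with a vector space. In the multigraded theory this vector space should be multigraded.

\begin{theoremA}
Let $\kk$ be any field and $M$ a $\ZZ^n$-graded artinian $S$-module. There are Laurent polynomials $w\neq0$ and $w_\bd$ with non-negative integer coefficients such that
\[ w\cdot\beta(M)=\sum_\bd w_\bd\cdot\pi(\bd). \]
If $\kk$ has characteristic $0$ and $M$ is $GL(n)$-equivariant, then $w$ and the $w_\bd$ may be taken to be characters of representations of $GL(n)$.
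\end{theoremA}

The last statement is the conjecture of Sam and Weyman for Betti tables. We do not address their strong version, which asks for a filtration of the resolution. Our main result, Theorem \ref{ThmMain}, is more general than Theorem A in two ways. It applies to every multigrading which refines the standard grading. It also characterises the diagrams with a multiple $w\beta$ coming from a module, by inequalities which do not involve $\kk$.

For this to hold in characteristic $p$ we need pure resolutions there. The construction of \cite{EFW} fails in general, and the characteristic free construction of \cite{ES} is not $\ZZ^n$-graded.

\begin{theoremB}
Over every infinite field, each $\pi(\bd)$ is the Betti diagram of a $\ZZ^n$-graded artinian module. Over a finite field this holds for all sufficiently large integer multiples of $\pi(\bd)$.
\end{theoremB}

This answers both parts of \cite[Question 1.5]{Fl} affirmatively. The multiplier $w$ in Theorem A cannot be dropped, and no finite list of diagrams for each degree sequence would do in its place. Indeed, we show that the cone of trigraded diagrams of type $(0,1,3,4)$ has infinitely many extremal rays up to twist. This answers a question in \cite[Section 4]{BF}.

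The algorithm of \cite{BS} and \cite{ES} subtracts the largest possible multiple of a pure diagram. With characters this asks for the minimum of several rational functions, which need not exist. In fact a decomposition along a single chain of degree sequences need not exist either (Remark \ref{RemChain}). We keep the description of the facets from \cite{BS} and \cite{ES}, but obtain the coefficients from the stationary vector of a Markov chain. This vector can be computed without subtraction.

For Theorem B we follow the proof of exactness due to P.~Olver \cite{Ol} and Sam and Weyman \cite{SW}, with the symmetric group replaced by a Hecke algebra. This algebra is semisimple in every characteristic. As in the work of R.~Dipper and S.~Donkin \cite{DD}, it can be made to act so that the polynomial ring stays commutative. In characteristic $0$, related resolutions for quantum groups are found in \cite{HK}.

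\medskip
Section 1 fixes notation, states the results and derives the equivariant theorem. Section 2 constructs the pure resolutions, together with complexes which play the role of supernatural bundles. Section 3 proves the decomposition theorem. Section 4 treats the cone in three variables.

\section{Multigraded Betti diagrams up to multiples}

We introduce the diagrams, the pure diagrams and the linear forms which occur in the main theorem, and then state it. Throughout, artinian means of finite length.

\subsection{Diagrams and positive fractions}
Let $\Gamma$ be a free abelian group of finite rank with a homomorphism $\gamma\mapsto|\gamma|$ to $\ZZ$, the total degree. We assume $S$ is $\Gamma$-graded, with each $x_k$ homogeneous of total degree $1$. The main case is $\Gamma=\ZZ^n$. Any $\ZZ^n$-graded module is also $\Gamma$-graded.

Let $R=\ZZ[\Gamma]$ be the Laurent polynomial ring, with monomials $t^\gamma$, and put $t_k=t^{\deg x_k}$. Let $K$ be its fraction field and $R_+\subseteq R$ the set of elements with non-negative coefficients. The set of \emph{positive fractions}
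\[ K_+=\{f/g \mid f,g\in R_+,\ g\neq0\} \]
contains $0$ and is closed under sums, products and inverses of nonzero elements.

A \emph{diagram} is a finitely supported family $\beta=(\beta_{i,j})$ in $K$, where $0\le i\le n$ and $j\in\ZZ$. It is \emph{integral} if each $\beta_{i,j}$ lies in $R$ and is homogeneous of total degree $j$. A $\Gamma$-graded artinian module $M$ has the integral diagram
\[ \beta_{i,j}(M)=\sum_{|\gamma|=j}\dim_\kk\Tor_i^S(M,\kk)_\gamma\cdot t^\gamma. \]
Since the Hilbert series of $M$ is a Laurent polynomial, this diagram fulfils the \emph{Herzog--K\"uhl (HK) equations}:
\begin{equation}\label{EqHK}
\prod_{k=1}^n(1-t_k\xi)\quad\text{divides}\quad\sum_{i,j}(-1)^i\beta_{i,j}\,\xi^j\quad\text{in }K[\xi,\xi^{-1}].
\end{equation}

\subsection{The pure diagrams}
Let $\rho=(n-1,\ldots,1,0)$. For a set $A=\{a_1>\cdots>a_n\}$ of integers, write $s[A]$ for the Schur polynomial $s_{A-\rho}(t_1,\ldots,t_n)$. Negative entries are allowed, by the rule $s[A+N]=(t_1\cdots t_n)^Ns[A]$. Each $s[A]$ is a nonzero element of $R_+$.

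For a degree sequence $\bd:d_0<\cdots<d_n$, let $\alpha(\bd,i)$ be the partition such that $\alpha(\bd,i)+\rho$ consists of the numbers $d_n-d_l$ with $l\ne i$. The \emph{pure diagram} $\pi(\bd)$ has the entries
\[ \pi(\bd)_{i,d_i}=s_{\alpha(\bd,i)}(t_1,\ldots,t_n),\qquad i=0,\ldots,n, \]
and is zero elsewhere. Its \emph{twists} are the diagrams $t^\gamma\pi(\bd)$ with $|\gamma|=d_0-|\alpha(\bd,0)|$, and these are integral. The precise form of Theorem B, proved in Section \ref{SecHecke}, is the following.

\begin{theorem}\label{ThmExist}
If $\kk$ is infinite, each twist of $\pi(\bd)$ is the Betti diagram of an artinian module. If $\kk$ is finite, this holds for the twists of $m\cdot\pi(\bd)$ for all large integers $m$.
\end{theorem}

Let $\Gamma=\ZZ^n$ and let $\be$ be a vector of $n$ positive integers. Following \cite{Fl}, let $L'(\be)$ be the rational vector space spanned by the integral diagrams which fulfil \eqref{EqHK} and are supported on a degree sequence with differences $\be$. Let $L(\be)$ be the subspace spanned by those coming from modules.

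\begin{corollary}
Over every field $L(\be)=L'(\be)$. Thus the ideal of \cite[Question 1.5]{Fl} is the whole Laurent polynomial ring.
\end{corollary}

\begin{proof}
Let $r$ be the greatest common divisor of the entries of $\be$, and let $\bd$ have differences $\be/r$. By \cite[Theorem 1.2]{Fl}, $L'(\be)$ is spanned by the twists of the diagram obtained from $\pi(\bd)$ by $t_k\mapsto t_k^r$. Apply the flat base change $x_k\mapsto x_k^r$ to the modules of Theorem \ref{ThmExist}.
\end{proof}

\subsection{The decomposition theorem}
Let $Z$ be a set of $n-1$ integers and $c$ an integer. A position $(i,j)$ with $j\notin Z$ has \emph{level}
\[ \lev(i,j)=i-\#\{z\in Z\mid z<j\}. \]
Let $\Omega(Z,c)$ be the set of such positions for which
\[ \lev\ge2,\qquad\text{or}\quad\lev=1\text{ and }j\le c+1,\qquad\text{or}\quad\lev=0\text{ and }j\le c. \]
Define
\begin{equation}\label{EqChi}
\chi_{Z,c}(\beta)=\sum_{(i,j)\in\Omega(Z,c)}(-1)^{\lev(i,j)}\,s[-(Z\cup\{j\})]\,\beta_{i,j}.
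\end{equation}
These are character-valued versions of the functionals of \cite{ES}, in the form given by Eisenbud and D.~Erman \cite{EE}.

\begin{theorem}\label{ThmMain}
Let $\kk$ be any field and $\beta$ an integral diagram. The following are equivalent.
\begin{itemize}
\item[a.] For some nonzero $w\in R_+$ of total degree $0$, the diagram $w\beta$ is the Betti diagram of a $\Gamma$-graded artinian module.
\item[b.] For some nonzero $w\in R_+$ of total degree $0$, there is a finite sum
\[ w\beta=\sum_\bd w_\bd\,\pi(\bd)\qquad\text{with all }w_\bd\in R_+. \]
\item[c.] The diagram $\beta$ fulfils the HK-equations, and all $\beta_{i,j}$ and all $\chi_{Z,c}(\beta)$ are positive fractions.
\end{itemize}
\end{theorem}

This contains the first part of Theorem A, and is proved in Section \ref{SecDec}. For a given $\beta$ only finitely many forms in c.\ have to be checked, see Theorem \ref{ThmFrac}.

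\begin{remark}\label{RemChain}
One cannot require the sequences in b.\ to form a chain. Take $n=2$ and
\[ \beta=(t_1/t_2)\,\pi(0,2,3)+(t_1t_2)^{-1}\pi(0,1,4). \]
Only $(0,1,3)$, $(0,2,3)$, $(0,1,4)$ and $(0,2,4)$ can occur, and the middle two are incomparable. If $(0,1,4)$ is omitted, the coefficient of $\pi(0,2,3)$ in $\beta$ is forced to be
\[ \frac{t_1}{t_2}-\frac{t_1^2+t_2^2}{t_1^2+t_1t_2+t_2^2}. \]
If $(0,2,3)$ is omitted, the coefficient of $\pi(0,1,4)$ is minus this function times a nonzero positive fraction. But the function changes sign for $t_1,t_2>0$.
\end{remark}

\subsection{Equivariant modules}
The second part of Theorem A is the case $G=GL(V)$ of the following. We write $S_\la V$ for the Schur module.

\begin{corollary}
Let $\kk$ have characteristic $0$, and let a split connected reductive group $G$ act linearly on $V=S_1$. Let $M$ be a $G$-equivariant graded artinian module. There are finite dimensional representations $W\neq0$ and $W_\bd$ of $G$, almost all zero, such that for all $i$ and $j$
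\[ W\otimes\Tor_i^S(M,\kk)_j\cong\bigoplus_{\bd\,:\,d_i=j}W_\bd\otimes S_{\alpha(\bd,i)}V. \]
\end{corollary}

\begin{proof}
Let $X$ be the character group of a split maximal torus, and choose the $x_k$ to be weight vectors. Apply Theorem \ref{ThmMain} with $\Gamma=X\times\ZZ$ and then forget the factor $\ZZ$. We get
\[ w\,\beta_{i,j}(M)=\sum_{\bd\,:\,d_i=j}w_\bd\,s_{\alpha(\bd,i)} \]
in $\ZZ[X]$, where $w\ne0$ and the $w_\bd$ have non-negative coefficients. The $\beta_{i,j}(M)$ and the Schur polynomials are invariant under the Weyl group. Summing over this group, we may assume that $w$ and the $w_\bd$ are invariant too.

Let $\operatorname{ch}_\theta$ be the irreducible character of highest weight $\theta$. Choose $\theta$ dominant and such that $\theta+\gamma$ is dominant for every weight $\gamma$ occurring in $w$ or in some $w_\bd$. For an invariant element $\sum m_\gamma t^\gamma$ involving only such weights, Weyl's character formula gives
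\[ \operatorname{ch}_\theta\cdot\sum m_\gamma t^\gamma=\sum m_\gamma\operatorname{ch}_{\theta+\gamma}. \]
So $\operatorname{ch}_\theta w$ and the $\operatorname{ch}_\theta w_\bd$ are characters of representations $W$ and $W_\bd$. Finally, representations with the same character are isomorphic.
\end{proof}

\section{Pure resolutions from Hecke algebras}\label{SecHecke}

In this section $\Gamma=\ZZ^n$. We prove Theorem \ref{ThmExist} and Proposition \ref{ProG}, and nothing else from the section is needed afterwards. Let $q$ be an indeterminate. Except where we specialise $q$, the ground field is $\FF=\kk(q)$.

\subsection{Seminormal modules and strips}
The Hecke algebra $H_r$ has generators $T_1,\ldots,T_{r-1}$, subject to the braid relations and $(T_i-q)(T_i+1)=0$. We use the following standard facts, which hold in any characteristic since $q$ is not a root of unity \cite[Chapter 3]{Ma}.

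The algebra $H_r$ is split semisimple. Its simple left modules $X^\nu$ are indexed by the partitions $\nu$ of $r$. Each $X^\nu$ has a basis $f_\ta$, indexed by the standard tableaux of shape $\nu$, with two properties.
\begin{itemize}
\item[(S1)] If $i$ and $i+1$ are in the same row of $\ta$, then $T_if_\ta=qf_\ta$. If they are in the same column, then $T_if_\ta=-f_\ta$. Otherwise let $\tb$ be obtained by interchanging them. Then $T_i$ acts on the span of $f_\ta$ and $f_\tb$ by a $2\times2$ matrix with both off-diagonal entries nonzero.
\item[(S2)] Fix the positions of $m+1,\ldots,r$, leaving a shape $\mu$. The corresponding $f_\ta$ span an $H_m$-submodule, which is isomorphic to $X^\mu$ by restriction of tableaux.
\end{itemize}

For each partition $\la$, of $m$ say, fix a standard tableau $\ta_\la$. Let $\ep_\la\in H_m$ be the idempotent which fixes $f_{\ta_\la}$ and kills all other basis vectors of all simple $H_m$-modules.

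The subalgebra of $H_r$ generated by $T_{m+1},\ldots,T_{r-1}$ has central idempotents $y^+_{m,r}$ and $y^-_{m,r}$, which project onto the common eigenspaces of these generators for $q$ and for $-1$. They commute with $H_m$, and they equal $1$ if $r\le m+1$.

\begin{lemma}\label{LemStrip}
The element $\ep_\la y^+_{m,r}$ acts as zero on $X^\nu$ unless $\nu/\la$ is a horizontal strip. In that case its matrix has rank one, and the entry $(\ta,\tb)$ is nonzero exactly when both $\ta$ and $\tb$ extend $\ta_\la$. The same holds for $\ep_\la y^-_{m,r}$ and vertical strips.
\end{lemma}

\begin{proof}
By (S2), $\ep_\la$ projects onto the span of the $f_\ta$ with $\ta$ extending $\ta_\la$. Let $\sum c_\ta f_\ta$ be a vector in this span on which $T_{m+1},\ldots,T_{r-1}$ all act by $q$. If $\ta$ and $\tb$ are as in the last case of (S1), with $i>m$, then $c_\tb$ is a fixed nonzero multiple of $c_\ta$. Any two standard fillings of $\nu/\la$ are connected by such interchanges. So these vectors form a space of dimension at most one, and a nonzero one has all $c_\ta\neq0$. The same argument applies to the transposed matrices. Hence $\ep_\la y^+_{m,r}$ acts either as zero or by a matrix of the stated form.

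If $\nu/\la$ has two boxes in a column, fill it column by column. Two consecutive numbers are then in the same column, so $c_\ta=0$ for this tableau, and the action is zero.

The module $H_r\ep_\la y^+_{m,r}$ is induced from $H_m\otimes H_{r-m}$ and has dimension $\binom rm\dim X^\la$. By the classical Pieri rule this is the sum of the $\dim X^\nu$ over all horizontal strips $\nu/\la$. So the action is nonzero for each of them. The proof for $y^-$ is the same, with rows and columns exchanged.
\end{proof}

\subsection{Free modules and Pieri maps}
Let $V$ be the span of $x_1,\ldots,x_n$. Let $T_i$ act from the right on factors $i$ and $i+1$ of $V^{\otimes r}$ by
\[ x_a\otimes x_b\mapsto
\begin{cases}q\,x_b\otimes x_a&\text{if }a\le b,\\
x_b\otimes x_a+(q-1)\,x_a\otimes x_b&\text{if }a>b.\end{cases} \]
Multiply each word in the $x_a$ by $q$ raised to its number of inversions. In this basis the formulas become the usual ones for the right module induced from the representation $T_i\mapsto q$ of a Young subalgebra \cite[Chapter 3]{Ma}. So $V^{\otimes r}$ is a $\ZZ^n$-graded right $H_r$-module, and each graded piece is such an induced module.

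Put $L_\nu=V^{\otimes r}\otimes_{H_r}X^\nu$, so that
\begin{equation}\label{EqSW}
V^{\otimes r}=\bigoplus_\nu L_\nu\otimes(X^\nu)^*.
\end{equation}
The dimension of a graded piece of $L_\nu$ is that of the common $q$-eigenspace of the Young subalgebra in $X^\nu$. By repeated use of Lemma \ref{LemStrip}, this counts chains of horizontal strips, and so is a Kostka number. Hence $L_\nu$ has character $s_\nu(t_1,\ldots,t_n)$. It is zero if $\nu$ has more than $n$ rows.

The essential feature of this action is that the image of $T_1-q$ on $V\otimes V$ is spanned by the tensors $x_a\otimes x_b-x_b\otimes x_a$. Multiplication therefore identifies $V^{\otimes r}y^+_{0,r}$ with the degree $r$ part of the \emph{commutative} ring $S$.

Let $e\in H_m$ be a primitive idempotent of type $\la$, meaning that $H_me\cong X^\la$. It is conjugate to $\ep_\la$ by a unit of $H_m$. Define the free $\ZZ^n$-graded module
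\[ P(e)=V^{\otimes m}e\otimes_\FF S\cong L_\la\otimes_\FF S. \]
Its part of total degree $r$ is $V^{\otimes r}e\,y^+_{m,r}$. By \eqref{EqSW} and Lemma \ref{LemStrip}, $P(e)$ is thus the direct sum of the $L_\nu$ for which $\nu/\la$ is a horizontal strip, each taken once.

Let $e'\in H_{m'}$ be a primitive idempotent of type $\mu$, where $\mu/\la$ is a horizontal strip. There is then a nonzero element $g\in e'H_{m'}e\,y^+_{m,m'}$. Right multiplication by $g$ sends $V^{\otimes m'}e'$ into the degree $m'$ part of $P(e)$. It extends to an $S$-linear \emph{Pieri map}
\[ \phi_g:P(e')\rightarrow P(e). \]
In total degree $r$ this is right multiplication by $g\,y^+_{m,r}$, so it respects the decomposition \eqref{EqSW}. The next lemma is the Hecke algebra version of a lemma of Olver, see \cite[Section 2]{SW}.

\begin{lemma}\label{LemOlver}
If $L_\nu$ occurs in both $P(e')$ and $P(e)$, then $\phi_g$ maps the one copy isomorphically onto the other.
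\end{lemma}

\begin{proof}
We must show that $g\,y^+_{m,r}$ does not act as zero on $X^\nu$, where $r=|\nu|$. After conjugating we may assume $e=\ep_\la$. Let $u$ span the image of $\ep_\la y^+_{m,r}$ in $X^\nu$, so that $g\,y^+_{m,r}u=gu$.

Since $\la\subseteq\mu\subseteq\nu$, one of the $H_{m'}$-summands of $X^\nu$ given by (S2) is a copy of $X^\mu$. By Lemma \ref{LemStrip} the component $u'$ of $u$ in this summand is nonzero. It is fixed by $\ep_\la y^+_{m,m'}$, and so it spans the image of this idempotent in $X^\mu$.

Now $g$ is a nonzero element of the block of $\mu$, and $g=g\,\ep_\la y^+_{m,m'}$. Hence $gu'\ne0$, and so $gu\neq0$.
\end{proof}

For later use we note the following. Let $\la$ and $\nu$ have at most $n$ rows, and write $a=\la+\rho$ and $Y=\nu+\rho$. Then $\nu/\la$ is a horizontal strip if and only if
\begin{equation}\label{EqInter}
Y_1\ge a_1>Y_2\ge a_2>\cdots>Y_n\ge a_n.
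\end{equation}

\subsection{The pure resolutions}

\begin{proof}[Proof of Theorem \ref{ThmExist}]
1. Put $F_i=P(\ep_{\alpha(\bd,i)})$. The shape $\alpha(\bd,i)/\alpha(\bd,i-1)$ lies in one row, so there are Pieri maps
\[ F_0\leftarrow F_1\leftarrow\cdots\leftarrow F_n. \]
Divide $\NN$ into the intervals
\[ J_0=[d_n-d_0,\infty),\qquad J_l=[d_n-d_l,\,d_n-d_{l-1})\quad\text{for }1\le l\le n. \]
By \eqref{EqInter}, $L_\nu$ occurs in $F_i$ if and only if $\nu+\rho$ meets all the intervals but one, and the omitted interval is $J_i$ or $J_{i+1}$.

If the omitted interval is $J_l$ with $l\ge1$, then $L_\nu$ occurs exactly in $F_{l-1}$ and $F_l$. By Lemma \ref{LemOlver} the two copies are mapped isomorphically. If it is $J_0$, then $L_\nu$ occurs only in $F_0$, and there are finitely many such $\nu$. So $F_\bullet$ is a minimal resolution of an artinian module over $\FF[x_1,\ldots,x_n]$. Suitably twisted, it has any given twist of $\pi(\bd)$ as its diagram.

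\medskip\noindent
2. Choose homogeneous bases. Each matrix entry is a monomial times an element of $\kk(q)$. The part of $F_\bullet$ of multidegree $\gamma$ is given by the submatrices of coefficients on the basis elements of degree $\le\gamma$. Only finitely many submatrices occur. For all but finitely many $q_0$ in the algebraic closure of $\kk$, they are defined at $q=q_0$ and keep their ranks. For such $q_0$ we get a resolution over $\kk(q_0)$ with the same diagram.

If $\kk$ is infinite, take $q_0\in\kk$. If $\kk$ is finite and $m$ is large, take $q_0$ in the extension $\kk'$ of degree $m$. Regard the resolution over $\kk'[x_1,\ldots,x_n]$ as one over $\kk[x_1,\ldots,x_n]$. This multiplies the diagram by $m$.
\end{proof}

\subsection{Complexes with supernatural homology}
The following complexes replace Bott's theorem and the supernatural bundles of \cite{ES}.

\begin{proposition}\label{ProG}
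Let $B=\{b_1>\cdots>b_{n-1}\}$ be a set of positive integers, and put $m=\sum b_k-\binom n2$. There is a bounded complex $G$ of finitely generated free $\ZZ^n$-graded modules over $\FF[x_1,\ldots,x_n]$, generated in total degrees $\le m+n-1$, with the following homology in total degree $m+b$, for $b\ge0$.
\begin{itemize}
\item[a.] If $b\in B$, the homology is zero.
\item[b.] If $b\notin B$, it is concentrated in homological degree $\#\{k\mid b_k<b\}$ and has character $s[B\cup\{b\}]$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\la$ be the partition of $m$ with $\la+\rho=(b_1,\ldots,b_{n-1},0)$. Consider the Koszul complex with terms
\[ V^{\otimes(m+i)}\ep_\la y^-_{m,m+i}\otimes S, \]
whose differential moves the last tensor factor into $S$. Its square is zero because $V^{\otimes2}y^-_{0,2}$ maps to zero in $S$.

Let $z_\mu$ be the central idempotent of the block of $\mu$ in $H_{|\mu|}$. For a vertical strip $\mu/\la$ with $i$ boxes, put $e_\mu=z_\mu\ep_\la y^-_{m,m+i}$. By Lemma \ref{LemStrip} this is a primitive idempotent of type $\mu$, and the $i$'th term of the complex is the direct sum of these $P(e_\mu)$.

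The component $P(e_\mu)\to P(e_\kappa)$ of the differential is induced by right multiplication by $e_\mu e_\kappa=e_\mu z_\kappa$. By (S2) and Lemma \ref{LemStrip}, this element is nonzero exactly when $\kappa\subset\mu$. The component is then a Pieri map. Hence the $P(e_\mu)$ for which $\mu$ has at most $n-1$ rows form a subcomplex $G$. These $\mu$ are of the form $\la+\eta$ with $\eta\in\{0,1\}^{n-1}$, which gives the bound on the generators.

Fix $\nu$ with at most $n$ rows and put $Y=\nu+\rho$. By \eqref{EqInter}, the copies of $L_\nu$ in $G$ are indexed by the $\eta$ in $E_1\times\cdots\times E_{n-1}$, where
\[ E_k=\{\eta_k\in\{0,1\}\mid Y_k\ge b_k+\eta_k>Y_{k+1}\}. \]
(For such $\eta$ the sequence $\la+\eta$ is automatically a partition.) The copy $\eta$ has homological degree $\sum\eta_k$. By Lemma \ref{LemOlver}, the differential is an isomorphism along each edge of this cube. If some $E_k$ has two elements, filtering by $\sum_{l\ne k}\eta_l$ shows that the $\nu$-part of $G$ is exact.

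So the $\nu$-part has homology precisely when every $E_k$ has one element. Now $E_k=\{0\}$ if and only if $Y_k=b_k$, and $E_k=\{1\}$ if and only if $Y_{k+1}=b_k$. The condition therefore says that $Y=B\cup\{b\}$ for some $b\ge0$ outside $B$. In this case $|\nu|=m+b$, and $\eta_k=1$ exactly when $b_k<b$.
\end{proof}

\section{The diagrams fulfilling the inequalities}\label{SecDec}

We return to a general grading $\Gamma$. For an integer $D\ge1$, the \emph{window} of size $D$ is the set of positions $(i,j)$ with $|j-i|\le D$. Let $U$ be the $K$-vector space of diagrams supported in the window and fulfilling the HK-equations. Let $\cL$ be the finite set of linear forms on $U$ consisting of the coordinates $\beta_{i,j}$ and the $\chi_{Z,c}$ with $Z\cup\{c\}\subseteq[-D,D+n]$. The main theorem rests on the next two statements.

\begin{theorem}\label{ThmFrac}
If $\beta\in U$ and $\ell(\beta)\in K_+$ for all $\ell\in\cL$, then $\beta$ is a linear combination of pure diagrams with coefficients in $K_+$.
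\end{theorem}

\begin{proposition}\label{ProPos}
Let $\beta$ be the Betti diagram of an artinian module. Then every $\chi_{Z,c}(\beta)$ lies in $R_+$. Moreover, the sum \eqref{EqChi} becomes zero when it is extended over all $(i,j)$ with $j\notin Z$.
\end{proposition}

Their proofs take up the rest of the section. We first deduce the main theorem from them.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Assume b. Since there is no cancellation, each $w_\bd$ is homogeneous of total degree $d_0-|\alpha(\bd,0)|$. So $w\beta$ is a sum of twists of pure diagrams. By Theorem \ref{ThmExist}, an integer multiple of it comes from a module. This gives a.

That a.\ implies c.\ follows from \eqref{EqHK} and Proposition \ref{ProPos}, after dividing by $w$.

Assume c. Choose a window containing the support of $\beta$, apply Theorem \ref{ThmFrac} and clear denominators. We get $w\beta=\sum w_\bd\pi(\bd)$ with $w\ne0$ and all $w_\bd$ in $R_+$. Replace $w$ by a nonzero homogeneous component, of total degree $u$ say. Replace each $w_\bd$ by its component of total degree $u+d_0-|\alpha(\bd,0)|$. The equation still holds, and multiplying it by $t_1^{-u}$ gives b.
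\end{proof}

\subsection{Positivity on modules}

\begin{proof}[Proof of Proposition \ref{ProPos}]
1. Extending scalars does not change $\beta$, so we may work over $\kk(q)$. Let $F$ be the minimal resolution of the module $M$. Take $N$ very large, and let $G$ be the complex of Proposition \ref{ProG} for $B=\{N-z\mid z\in Z\}$. Let $C$ be the part of $F\otimes_SG$ of total degree $m+N$.

The complex $F\otimes_SG$ has the same homology as $M\otimes_SG$. The latter vanishes in total degrees above $m+n-1$ plus the top degree of $M$. Hence $C$ is a finite dimensional exact complex, graded by $\Gamma$.

Filter $F$, and thereby $C$, by the subcomplexes spanned by the generators of $F$ of total degree $\le j$. As $F$ is minimal, the $j$'th quotient of $C$ is
\[ \bigoplus_i\Tor_i(M,\kk)_j\otimes G_{m+N-j}, \]
with the differential of $G$. Here the subscript on $G$ is the total degree. By Proposition \ref{ProG} this quotient is exact if $j\in Z$. If $j\notin Z$, the $i$'th summand has homology only in homological degree
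\[ i+\#\{z\in Z\mid z>j\}=\lev(i,j)+n-1, \]
and this homology has character $(t_1\cdots t_n)^Ns[-(Z\cup\{j\})]\,\beta_{i,j}$. We shift $C$ by $n-1$, so that homological degree equals level. The Euler characteristic of $C$ is zero, which gives the second statement.

\medskip\noindent
2. Consider the part of $C$ of one $\Gamma$-degree. As a filtered complex it is a direct sum of two-term complexes, each sending a basis vector of level $u+1$ and filtration degree $j'$ to a basis vector of level $u$ and filtration degree $j\le j'$.

This is the normal form of S.~Barannikov \cite{Ba}. To obtain it, choose in each term a complement to the cycles which is compatible with the filtration. The differential identifies this complement with the cycles of the next term. The complement thus carries two filtrations, and two filtrations have a common adapted basis.

A summand with $j=j'$ contributes nothing to the homology of the quotients. Let $[\,\cdot\,]$ be $1$ or $0$ according as a statement is true or false. A summand with $j<j'$ contributes the following to the corresponding coefficient of $(t_1\cdots t_n)^N\chi_{Z,c}(\beta)$:
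\[
\begin{cases}
1-[j\le c+1]&\text{if }u=1,\\
[j\le c]-[j'\le c+1]&\text{if }u=0,\\
[j'\le c]&\text{if }u=-1,\\
0&\text{otherwise.}
\end{cases}
\]
Each of these numbers is non-negative.
\end{proof}

By Theorem \ref{ThmExist}, a nonzero $R_+$-multiple of $\pi(\bd)$ is the diagram of a module. So $\pi(\bd)$ fulfils the HK-equations, all $\chi_{Z,c}(\pi(\bd))$ lie in $K_+$, and the extended sum vanishes on $\pi(\bd)$.

\subsection{The real cone}
Embed $K$ in $\RR$ by sending a basis of $\Gamma$ to algebraically independent positive numbers. The nonzero elements of $K_+$ then become positive. Put $U_\RR=U\otimes_K\RR$, and let $\cV$ be the set of pure diagrams supported in the window. The following argument is that of \cite{BS} and \cite{ES}, carried out with Schur polynomials in place of dimensions.

\begin{proposition}\label{ProReal}
The cone $\{x\in U_\RR\mid\ell(x)\ge0\text{ for all }\ell\in\cL\}$ is generated by $\cV$.
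\end{proposition}

\begin{proof}
1. We have seen that $\cV$ lies in this cone. Order the degree sequences in the window termwise. Each step in a maximal chain raises one entry by $1$, so such a chain has $2D(n+1)+1$ members. Each member uses a position which no later member uses. The pure diagrams of a chain are therefore linearly independent.

The window contains $n$ consecutive degrees $j$, so \eqref{EqHK} imposes $n$ independent conditions. Thus $\dim U=(n+1)(2D+1)-n$, and each maximal chain gives a basis of $U$. Let $\Sigma\subseteq U_\RR$ be the union of the simplicial cones spanned by these bases.

\medskip\noindent
2. Consider the facet of such a cone obtained by omitting the member $f$ of the chain. We claim that one of the following holds.
\begin{itemize}
\item[(i)] Some $\ell\in\cL$ vanishes on the facet but not on $\pi(f)$.
\item[(ii)] It is also a facet of another of the cones, lying on the opposite side.
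\end{itemize}
If $f$ is first or last, it uses a position which no other member uses, and (i) holds with a coordinate. Otherwise let $f^-<f<f^+$ be consecutive in the chain. Say $f$ arises from $f^-$ by raising entry $p$, and $f^+$ from $f$ by raising entry $\tau$. If $p=\tau$, then (i) holds with the coordinate at $(\tau,f_\tau)$. So assume $p\ne\tau$, and let $f'$ arise from $f^-$ by raising entry $\tau$.

Suppose $f'$ is a degree sequence. Replacing $f$ by $f'$ gives another maximal chain. Expand $\pi(f')$ in the basis of the first chain. Working inwards from the two ends of the chain, we see that only $f^-$, $f$ and $f^+$ occur. The position $(p,f^-_p)$ shows that the coefficient of $\pi(f^-)$ is positive. The position $(\tau,f^-_\tau)$ then shows that the coefficient of $\pi(f)$ is negative. This gives (ii).

\medskip\noindent
3. Suppose $f'$ is not a degree sequence. Then $p=\tau+1$, and with $c=f_\tau$ the entries $\tau,\tau+1$ of $f^-$, $f$ and $f^+$ are
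\[ (c,c+1),\qquad(c,c+2),\qquad(c+1,c+2). \]
Let $Z$ be the set of the other entries of $f$. For a degree sequence $\bd$ we examine the positions $(i,d_i)$ with $d_i\notin Z$.

If $\bd\le f^-$, these positions satisfy
\begin{align*}
&\lev\ge0\text{ and }d_i\le c&&\text{for }i\le\tau,\\
&\lev\ge1\text{ and }d_i\le c+1&&\text{for }i=\tau+1,\\
&\lev\ge2&&\text{for }i\ge\tau+2.
\end{align*}
They all lie in $\Omega(Z,c)$. So $\chi_{Z,c}(\pi(\bd))$ equals the extended sum, which is zero.

If $\bd\ge f^+$, they satisfy
\begin{align*}
&\lev\le-1&&\text{for }i<\tau,\\
&\lev\le0\text{ and }d_i\ge c+1&&\text{for }i=\tau,\\
&\lev\le1\text{ and }d_i\ge c+2&&\text{for }i>\tau.
\end{align*}
None of them lies in $\Omega(Z,c)$, so again $\chi_{Z,c}(\pi(\bd))=0$.

For $\bd=f$ exactly one position lies in $\Omega(Z,c)$, namely $(\tau,c)$. So $\chi_{Z,c}(\pi(f))\neq0$, and (i) holds. The claim is proved.

\medskip\noindent
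4. Let $x\in U_\RR$ satisfy all the inequalities. Take a general point $y$ in the interior of one of the simplicial cones, and put $x_\theta=(1-\theta)x+\theta y$ for $0<\theta\le1$. Every form in $\cL$ which is not identically zero is positive at $y$, hence at $x_\theta$. Since $y$ is general, no $x_\theta$ lies on a face of codimension $\ge2$ of any of the cones.

If $x_\theta\in\Sigma$, it therefore lies in the interior of a cone or in the relative interior of a facet of type (ii). In both cases it is an interior point of $\Sigma$. The set of $\theta$ with $x_\theta\in\Sigma$ is thus open, closed and nonempty, and so is all of $(0,1]$. As $\Sigma$ is closed, $x\in\Sigma$.
\end{proof}

\subsection{Combinations without subtraction}
It remains to pass from positive real coefficients to positive fractions, and this step has nothing to do with diagrams. Let $K\subseteq\RR$ be any subfield. Let $K_+\subseteq K\cap\RR_{\ge0}$ be any subset which contains $0$ and $1$ and is closed under sums, products and inverses of nonzero elements.

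The first lemma is the state reduction of \cite{GTH} for the stationary vector of a Markov chain.

\begin{lemma}\label{LemMarkov}
Let $\cV$ be a nonempty finite set of vectors in a $K$-vector space, and let $A_{vu}\in K_+$ for $v,u\in\cV$. There are $\mu_v\in K_+$, not all zero, such that
\[ \sum_v\mu_v\sum_uA_{vu}(u-v)=0. \]
\end{lemma}

\begin{proof}
We use induction on the size of $\cV$. Pick $v_0\in\cV$ and let $a=\sum_{u\ne v_0}A_{v_0u}$. If $a=0$, take $\mu_{v_0}=1$ and the other $\mu_v$ zero.

Otherwise let $(\mu_v)$ be a solution on $\cV\setminus\{v_0\}$ for
\[ A'_{vu}=A_{vu}+A_{vv_0}A_{v_0u}/a, \]
and put $\mu_{v_0}=\sum_{v\ne v_0}\mu_vA_{vv_0}/a$. Writing $u-v=(u-v_0)+(v_0-v)$ in the added terms turns the relation for $A'$ into the relation for $A$.
\end{proof}

The next proposition gives subtraction-free barycentric coordinates on a polytope. In this respect it is related to the coordinates of E.~Wachspress and J.~Warren \cite{Wa}.

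\begin{proposition}\label{ProFarkas}
Let $U$ be a finite dimensional $K$-vector space, $\cV\subseteq U$ a finite set, and $\cL$ a finite set of linear forms on $U$ with no common zero except $0$. Assume the following.
\begin{itemize}
\item[1.] $\ell(v)\in K_+$ for all $\ell\in\cL$ and $v\in\cV$.
\item[2.] The real cone $C=\{y\in U_\RR\mid\ell(y)\ge0\text{ for all }\ell\in\cL\}$ is generated by $\cV$.
\end{itemize}
Then every $x\in U$ with $\ell(x)\in K_+$ for all $\ell\in\cL$ is a linear combination of $\cV$ with coefficients in $K_+$.
\end{proposition}

\begin{proof}
We use induction on $\dim U$, and may assume $x\neq0$. The cone $C$ contains no line. After discarding redundant elements of $\cV$, each $v\in\cV$ therefore spans an extremal ray. Let $\sigma$ be the sum of the forms in $\cL$. Then $\sigma(x)$ and the $\sigma(v)$ are nonzero elements of $K_+$, and by rescaling we may assume that they all equal $1$.

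Fix $v\in\cV$, and let $\cL_v$ be the set of forms in $\cL$ which vanish on $v$. We check the hypotheses for $U/Kv$, the forms $\cL_v$ and the image of $\cV\setminus\{v\}$. Hypothesis 1 is clear. If all forms in $\cL_v$ are non-negative on $y\in U_\RR$, then $y+Nv\in C$ for large $N$, which gives hypothesis 2. If they all vanish on $y$, then both $Nv+y$ and $Nv-y$ are in $C$ for large $N$. Since $v$ is extremal, $y$ is then a multiple of $v$.

By induction there are $A_{vu}\in K_+$, with $A_{vv}=0$, such that $x-\sum_uA_{vu}u$ is a multiple of $v$. Applying $\sigma$ determines the multiple, and we get
\[ x-v=\sum_uA_{vu}(u-v). \]
This holds for each $v\in\cV$. With the $\mu_v$ of Lemma \ref{LemMarkov} we obtain $\sum\mu_v(x-v)=0$. Hence
\[ x=\sum_v\mu_vv\Big/\sum_v\mu_v.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFrac}]
Apply Proposition \ref{ProFarkas} to the pure diagrams in the window. The forms in $\cL$ have no common zero except $0$, since they include the coordinates. Hypothesis 1 was noted after the proof of Proposition \ref{ProPos}, and hypothesis 2 is Proposition \ref{ProReal}.
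\end{proof}

\section{The positive cone in three variables}

We finally show what happens when only constant multipliers are allowed. Let $n=3$, $\Gamma=\ZZ^3$ and $\pi=\pi(0,1,3,4)$. Let $P(1,2,1)$ be the rational cone generated by the Betti diagrams of artinian modules which are pure with differences $(1,2,1)$. By \cite[Theorem 1.2]{Fl}, such a diagram is, up to a shift of total degrees, $p\pi$ for a homogeneous Laurent polynomial $p$. We identify it with $p$.

Boij and Fl{\o}ystad \cite[Section 4]{BF} found two classes of extremal rays in this cone. They asked whether there are others, and whether such cones have finitely many extremal rays up to twist.

\begin{lemma}\label{LemCone}
A homogeneous Laurent polynomial $p$ with rational coefficients is in $P(1,2,1)$ if and only if its products with
\[ s_1,\qquad s_{1,1},\qquad t_j^2+t_jt_k+t_k^2\quad(1\le j<k\le3) \]
all have non-negative coefficients.
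\end{lemma}

\begin{proof}
We may scale and twist $p$. A module with diagram $p\pi$ is then of the form $M_0\oplus M_1$, where the two total degrees have characters $ps_1$ and $ps_{1,1}$. Conversely, given multigraded spaces with these characters, any choice of homogeneous maps $x_k:M_0\to M_1$ defines a module $M$.

The Koszul map
\[ \textstyle\bigwedge^2V\otimes M_0\to V\otimes M_1 \]
has kernel $\Tor_2(M,\kk)_2$ and cokernel $\Tor_1(M,\kk)_2$. The least and the greatest degrees in the resolution of an artinian module are strictly increasing. So $M$ is pure of type $(0,1,3,4)$ exactly when this map is bijective, and its diagram is then $p\pi$.

In a fixed multidegree the map is a square matrix with three blocks of rows and three blocks of columns. The diagonal blocks are zero. The other six are, up to sign, distinct components of the maps $x_k$. By Hall's theorem, a general such matrix is invertible if and only if, for each $\{j,k,l\}=\{1,2,3\}$, the $l$'th block of columns is no larger than the $j$'th and $k$'th blocks of rows together. This says that
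\[ p\,\big((t_j+t_k)s_{1,1}-t_jt_ks_1\big)=p\,t_l\,(t_j^2+t_jt_k+t_k^2) \]
has non-negative coefficients.

Only finitely many multidegrees occur, so over an infinite field a general choice of maps works in all of them. Over a finite field we pass to a finite extension and restrict scalars.
\end{proof}

\begin{proposition}
The cone $P(1,2,1)$ has infinitely many extremal rays up to twist.
\end{proposition}

\begin{proof}
The monomials of degree $0$ form a triangular lattice, and we regard $p$ as a function on it. By Lemma \ref{LemCone}, $p$ is in the cone when it has non-negative sum on each unit triangle and on each triple of consecutive collinear points.

Number the rows of the lattice by the exponent of $t_3$. Let $u=t_1/t_2$, and let $v=t_1/t_3+t_2/t_3+t_3/t_1+t_3/t_2$ be the sum of the four neighbours of $1$ outside row $0$. For $N\ge0$ put
\[ p_N=u^{-2}+(u+v-1)(1+u^3+\cdots+u^{3N}). \]
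Its negative values are $-1$, at the points $u^{3k}$ with $0\le k\le N$. A triangle or triple through such a point contains no other of them, and it contains a point of value $1$. So $p_N$ is in the cone.

Suppose $p_N=p'+p''$ in the cone. Then $p'$ has sum zero on each triangle and triple where $p_N$ has sum zero. We use these in turn.
\begin{itemize}
\item The horizontal triples show that $p'$, having finite support, vanishes outside the rows $0$ and $\pm1$.
\item The triangles with a side in row $\pm2$ show that, in rows $\pm1$, $p'$ vanishes wherever $p_N$ does.
\item A point of row $0$ where $p_N$ vanishes has a neighbour in row $1$ where $p_N$ vanishes. The triple starting at the point and passing through this neighbour shows that $p'$ vanishes at the point.
\item For $0\le k\le N$, the triples starting at $u^{3k}$ show that $p'$ has the value $-p'(u^{3k})$ at $u^{3k-2}$, at $u^{3k+1}$ and at the four neighbours outside row $0$.
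\end{itemize}
Hence $p'$ is a multiple of $p_N$, and $p_N$ spans an extremal ray. The supports of the $p_N$ have different sizes, so no two of these rays are twists of each other.
\end{proof}

\end{document}
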